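\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\sav}{sav}
\newcommand{\tr}[1]{\langle #1\rangle}

\title{Exact density thresholds for defective 2-colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(j,k)$-colorable if its vertices can be split into two sets that
induce subgraphs of maximum degree at most $j$ and $k$. We prove that every
graph with maximum average degree at most $19/6$ is $(1,3)$-colorable. This is
best possible, and improves the bound $28/9$ of Kostochka, Xu and Zhu. The same
proof gives the exact threshold for all $k\ge j\ge2$, which leaves $(1,2)$ as
the only open pair. As a consequence, planar graphs of girth at least five are
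$(2,3)$-colorable.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. Let $0\le j\le k$ and $k\ge1$. In a
\emph{$(j,k)$-coloring}, every vertex has color 1 or 2, color 1 induces maximum
degree at most $j$, and color 2 induces maximum degree at most $k$. A graph is
\emph{$(j,k)$-critical} if it has no such coloring but all its proper subgraphs
do. Write $e(X)=|E(G[X])|$ and $\mad(G)=\max_{X\ne\emptyset}2e(X)/|X|$. Let
$M(j,k)$ be the supremum of the numbers $m$ such that every graph with
$\mad\le m$ is $(j,k)$-colorable.

\paragraph{Previous results.}
The threshold was known in three situations. Borodin and Kostochka proved
$M(0,1)=12/5$ in \cite{BK11}, and
$M(j,k)=4-\frac{2(k+2)}{(j+2)(k+1)}$ for $k\ge2j+2$ in \cite{BK14}. Borodin,
Kostochka and Yancey \cite{BKY} proved $M(1,1)=14/5$. For the other pairs, the
best bounds we know of are the following.
\begin{itemize}
\item Kostochka, Xu and Zhu \cite{KXZ} proved that $G$ is $(1,3)$-colorable if
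$e(X)\le(14|X|+5)/9$ for all $X$. With a construction from \cite{BK14}, this
gives $28/9\le M(1,3)\le19/6$.
\item Havet and Sereni \cite{HS} proved
$4-\frac4{j+2}\le M(j,j)\le4-\frac{2j+4}{j^2+2j+2}$.
\item Grzesik, Kopfov\'a, Kucheriya, Li and Prorok \cite{GKKLP} recently proved
$M(j,k)\ge4-\frac2{j+2}-\frac2{k+2}$.
\item Results on DP-coloring give $M(j,k)\ge4-\frac4{k+1}$ for
$j+2\le k\le2j+1$ (Jing, Kostochka, Ma, Sittitrai and Xu \cite{JKMSX}), and
$M(1,2)\ge3$ and $M(2,4)\ge10/3$ (Kostochka and Xu \cite{KX}).
\end{itemize}

\paragraph{New results.}
Define $\omega,\kappa,\theta$ by the following table, and put
$a=2\omega-\kappa$.
\[
\begin{array}{l|ccc}
 &\omega&\kappa&\theta\\ \hline
\text{Case A: }k\ge j+2&(j+2)(k+1)&k+2&j+2\\
\text{Case B: }k=j+1&2j^2+6j+5&2j+4&2j+3\\
\text{Case C: }k=j&j^2+2j+2&j+2&j
\end{array}
\]

\begin{theorem}\label{main}
Let $(j,k)=(1,3)$ or $2\le j\le k$. If $a|X|-\omega e(X)>-\theta$ for every
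$X\subseteq V(G)$, then $G$ is $(j,k)$-colorable. Every $(j,k)$-critical graph
$G$ satisfies $\omega|E(G)|\ge a|V(G)|+\theta$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $1\le j\le k$ and $n\ge1$. There is a graph with no $(j,k)$-coloring in which
$a|X|-\omega e(X)$ is at least $-\theta$ for all $X$, and is nonnegative when
$|X|\le n$.
\end{theorem}

The graphs in Theorem~\ref{sharp} have $\mad\le2(a+\theta/n)/\omega$. So both the
slope and the additive constant in Theorem~\ref{main} are best possible. For
$(1,3)$ the statement is
\[
e(X)\le\frac{19|X|+2}{12}\ \text{ for all }X
\quad\Longrightarrow\quad G\text{ is $(1,3)$-colorable}.
\]
Together with \cite{BK11,BK14,BKY}, the two theorems give the following.

\begin{corollary}
If $(j,k)\ne(1,2)$, then $M(j,k)=4-2\kappa/\omega$.
\end{corollary}

Some small values are compared below.
\[
\begin{array}{l|ccccc}
(j,k)&(1,3)&(2,2)&(2,3)&(2,4)&(3,3)\\ \hline
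\text{previous lower bound}&28/9&3&28/9&10/3&16/5\\
M(j,k)&19/6&16/5&84/25&17/5&58/17
\end{array}
\]
In particular, the Borodin--Kostochka formula holds exactly when $k\ge j+2$, and
the Havet--Sereni upper bound is the true value of $M(j,j)$. We do not determine
$M(1,2)$; Theorem~\ref{sharp} gives $M(1,2)\le40/13$.

Planar graphs of girth at least five have $\mad<10/3<84/25$.

\begin{corollary}
Every planar graph of girth at least five is $(2,3)$-colorable.
\end{corollary}

These graphs were known to be $(2,6)$-colorable \cite{BK14} and
$(3,4)$-colorable \cite{CYZ}, and they need not be $(1,3)$-colorable \cite{MO}.
So the least $d$ for which they all have a 2-coloring with defects $3$ and $d$ is
$d=2$. This answers a question of Choi and Raspaud \cite{CR}; see also
\cite{CYZ}.

\paragraph{Method.}
We use the potential method with vertex capacities, following \cite{BK14,KXZ}.
Our links are the quasi-edges of \cite{KXZ}: they stand for paths of length two.
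There is no discharging. We show that a minimal counterexample has so few
ordinary edges at each vertex that every vertex can receive color 2. The main
tool is Lemma~\ref{choice}, which uses one chain of vertex sets to test both
colors of a vertex.

\section{Networks and potentials}

Until Section~\ref{constr}, fix $(j,k)$ as in Theorem~\ref{main}. We write
$t^+=\max(t,0)$, and $[P]$ is 1 if the statement $P$ holds and 0 otherwise.

\subsection{Constants and weights}

In Cases A and B let $\alpha=\kappa$ and $\beta=\theta$. In Case C let
$\alpha=\beta=j+1$. Let $\gamma=\alpha+\beta$ in Cases A and C, and
$\gamma=2\beta$ in Case B. Let $\Gamma=\gamma$, except that $\Gamma=9$ for
$(1,3)$. Put
\[
\alpha_1=\alpha,\qquad\alpha_2=\beta,\qquad\delta_i=\alpha_i-\theta .
\]
In all cases
\[
0<\theta\le\beta\le\alpha\le\kappa\le\gamma\le\Gamma,\qquad 2\beta\le\gamma,
\qquad\kappa=\alpha+\beta-\theta,\qquad\omega=(j+2)\alpha-\theta .
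\]
Call the following three pairs \emph{small}.
\[
\begin{array}{c|cccccccc}
(j,k)&a&\omega&\kappa&\theta&\alpha&\beta&\gamma&\Gamma\\ \hline
(1,3)&19&12&5&3&5&3&8&9\\
(2,2)&16&10&4&2&3&3&6&6\\
(2,3)&42&25&8&7&8&7&14&14
\end{array}
\]
Every other pair satisfies $\omega\ge2\gamma$. Indeed, in Cases A, B and C this
inequality reads $j(k-1)\ge6$, $2j^2-2j\ge7$ and $j^2-2j\ge2$, respectively. From
this, and from the table for the small pairs, we always have
\begin{equation}\label{num}
\omega\ge2\kappa,\qquad\omega+\alpha\ge\gamma+2\beta,\qquad
\omega+\kappa+\theta\ge2\alpha+\Gamma .
\end{equation}

A pair of \emph{limits} is a pair of integers $(p_1,p_2)=(p,q)$ with
$0\le p\le j+1$ and $0\le q\le k+1$. In Cases A and C its \emph{weight} is
$w(p,q)=\alpha p+\beta q-\theta$. In Case B, where $\alpha=\beta+1$, its weight is
\[
w(p,0)=\alpha p-\beta,\qquad w(p,q)=\beta(p+q-1)-(q-p-1)^+\quad(q\ge1).
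\]
An \emph{$i$-reserve} replaces $p_i$ by $(p_i-1)^+$. A \emph{full reserve} is a
1-reserve together with a 2-reserve. The \emph{cost} of a change of limits is the
resulting decrease in weight.

\begin{lemma}\label{weights}
\begin{enumerate}
\item[(a)] $w(0,0)=-\theta$ and $w(p,q)\le w(j+1,k+1)=a$.
\item[(b)] An $i$-reserve costs at most $\alpha_i$, and a full reserve at most
$\gamma$.
\item[(c)] Setting $p_i=0$ costs at most $\omega-\delta_i$.
\item[(d)] $w(p,q)\le\omega-\Gamma+\kappa p+\beta(q-p)^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is a direct calculation, and (b) is clear in Cases A and C. In Case B,
lowering $p$ by one costs $\beta$ or $\beta+1$. For $q\ge2$, lowering $q$ costs at
most $\beta$, and lowering both limits costs $2\beta$. For $q=1$ these two costs
are $\beta-p$ and $2\beta+1-p$, the latter with $p\ge1$. This proves (b).

For $i=1$, part (c) follows from $(j+1)\alpha=\omega-\delta_1$. For $i=2$ in Cases
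A and C, it follows from $(k+1)\beta=\omega-\delta_2$. In Case B we have
$\delta_2=0$, and for $q\ge1$,
\[
w(p,q)-w(p,0)=\beta q-p-(q-p-1)^+\le(\beta-1)q+1\le\omega .
\]

For (d), consider $w(p,q)-\kappa p-\beta(q-p)^+$. In Cases B and C it is at most
$(\beta-1)p-\theta\le(\beta-1)(j+1)-\theta=\omega-\gamma$. In Case A it equals
$\beta(\min(p,q)-1)\le j\beta$. Here
$\omega-j\beta-\gamma=(k-j)(j+1)-(j+2)\ge0$, and $\omega-j\beta=9$ for $(1,3)$.
\end{proof}

\subsection{Networks}

A \emph{network} $H$ consists of a finite vertex set $V$, a simple graph of
\emph{edges} on $V$, a loopless multigraph of \emph{links} on $V$, and limits
$(p_1(v),p_2(v))$ for each $v\in V$. Edges and links together are called
\emph{bonds}. An edge has weight $\omega$, a link has weight $\kappa$, and a vertex
has weight $w(v)=w(p_1(v),p_2(v))$.

A \emph{coloring} of $H$ gives each vertex color 1 or 2, and assigns each link
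whose ends have different colors to one of its ends. The \emph{load} of $v$ is the
number of monochromatic edges at $v$ plus the number of links assigned to $v$. We
require each vertex $v$ of color $i$ to have load less than $p_i(v)$. In
particular, $p_i(v)=0$ forbids color $i$ at $v$.

The \emph{potential} $\rho(X)$ of $X\subseteq V$ is the total weight of the
vertices of $X$ minus the total weight of the bonds inside $X$. The network is
\emph{sparse} if $\rho(X)>-\theta$ for all $X$. We will prove the following.

\begin{theorem}\label{net}
Every sparse network has a coloring.
\end{theorem}

\subsection{Precolorings}

A bond \emph{leaves} $S$ if exactly one of its ends is in $S$. A
\emph{precoloring} of $S$ is a coloring of $H[S]$ together with a set of
\emph{covered} bonds leaving $S$. We require that, for each $u\in S$ of color $i$,
the load of $u$ plus the number of covered bonds at $u$ is less than $p_i(u)$.
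For example, suppose we color $H[S]$ after placing $t$ $i$-reserves at $u$. If $u$
receives color $i$, then $t$ bonds at $u$ can be covered.

A precoloring defines a \emph{residual network} $H'$ on $V-S$. Start with $H-S$.
For each bond $ux$ with $u\in S$ of color $i$ and $x\notin S$, change the limits of
$x$ as follows.
\[
\begin{array}{l|l|c|c}
\text{bond }ux&\text{change at }x&\text{cost bound}&\text{saving}\\ \hline
\text{covered link}&\text{none}&0&\kappa\\
\text{covered edge}&i\text{-reserve}&\alpha_i&\omega-\alpha_i\\
\text{uncovered link}&(3-i)\text{-reserve}&\alpha_{3-i}&\delta_i\\
\text{uncovered edge}&\text{set }p_i(x)=0&\omega-\delta_i&\delta_i
\end{array}
\]
Every coloring of $H'$ extends the precoloring to a coloring of $H$: assign a
bichromatic link $ux$ to $u$ if it is covered, and to $x$ otherwise.

The \emph{saving} of a bond is its weight minus its cost bound. Every saving is at
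least $\delta_2\ge0$. By \eqref{num}, a covered edge saves at least
$\omega-\alpha\ge\kappa+\delta_2$. For $X\supseteq S$, let $\sav(X)$ be the total
saving of the bonds between $S$ and $X-S$. The potential $\rho'$ of $H'$ satisfies
\begin{equation}\label{res}
\rho'(X-S)\ge\rho(X)-\rho(S)+\sav(X).
\end{equation}
We use one refinement, and only where we say so. If two uncovered edges go from
vertices of the same color to the same vertex $x$, then the second
\emph{repeats} the first. It costs nothing, so its saving in \eqref{res} may be
taken to be $\omega$.

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{net}]
View $G$ as a network with no links and all limits $(j+1,k+1)$. Then
$\rho(X)=a|X|-\omega e(X)$, which gives the first statement. If $G$ is critical,
choose a maximal $S$ with $\rho(S)\le-\theta$. If $S\ne V$, precolor $S$. The
residual network has no coloring, so it is not sparse, and \eqref{res} contradicts
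the maximality of $S$. Hence $S=V$.
\end{proof}

\section{A minimal counterexample}

Let $H$ be a sparse network with no coloring. Choose it with the fewest vertices,
and then with the fewest bonds. It is connected, and it has at least two vertices
because $w(0,0)=-\theta$.

Let $S$ be a nonempty proper subset of $V$. Then $H[S]$ has a coloring. Call a
change to $H[S]$ \emph{affordable} if the result is sparse, and hence still has a
coloring. For any precoloring of $S$, the residual network has no coloring, so it
is not sparse. By \eqref{res}, there is a set $X\supsetneq S$ with
\begin{equation}\label{obs}
\rho(X)+\sav(X)\le\rho(S)-\theta .
\end{equation}
Call such an $X$ an \emph{obstruction}. It satisfies $\rho(X)<\rho(S)$ and
$\sav(X)<\rho(S)$.

\begin{lemma}\label{gap}
Every nonempty proper subset $S$ of $V$ has $\rho(S)>\delta_1=\alpha-\theta$.
\end{lemma}

\begin{proof}
Choose such an $S$ of minimum potential. The only possible obstruction is $V$. Let
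$ux$ be a bond leaving $S$, with $u\in S$. Any precoloring gives
$\rho(S)>\sav(V)\ge\delta_2$. So a 2-reserve at $u$ is affordable. In the resulting
coloring, either $u$ has color 1 or $ux$ can be covered. In both cases $ux$ saves at
least $\delta_1$, so $\rho(S)>\delta_1$.
\end{proof}

\begin{lemma}\label{positive}
Every vertex $v$ has $p_2(v)\ge1$.
\end{lemma}

\begin{proof}
Suppose $p_2(v)=0$, and delete a bond $vx$. If it is a link, place a 2-reserve at
$x$. If it is an edge, place 1-reserves at $v$ and $x$. Sets containing both ends do
not lose potential, since $\beta\le\kappa$ and $2\alpha\le\omega$. Sets containing
one end lose at most $\alpha$. By Lemma~\ref{gap} the new network is sparse. In its
coloring $v$ has color 1, so the reserves allow us to restore the bond. This is a
contradiction.
\end{proof}

\section{The two-choice lemma}

\begin{lemma}\label{choice}
Let $S\subset V$ and $y\notin S$, and suppose that exactly one edge $uy$ joins $S$
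to $y$. Either let $g=\rho$, or fix an edge $ux$ with $x\notin S+y$ and let
$g(X)=\rho(X)+(\omega-\kappa)[x\in X]$. Assume the following.
\begin{enumerate}
\item[(i)] $S$ has two precolorings that give $u$ different colors. If $ux$ was
fixed, both cover it.
\item[(ii)] $g(X)>g(S)$ whenever $S\subsetneq X\subseteq V-y$.
\item[(iii)] $\rho(Y)>\omega-\alpha$ for every $Y\subseteq V-S-y$ that is joined to
$y$ by an edge.
\end{enumerate}
Then $g(X+y)\le g(S)-\Gamma$ for some $X$ with $S\subseteq X\subseteq V-y$.
\end{lemma}

\begin{proof}
Suppose not. We will color $H$. Let $(p,q)$ be the limits of $y$. Call the bonds at
$y$ other than $uy$ \emph{spokes}. For $X\subseteq V-y$, let $m(X)$ be the total
weight of the spokes ending in $X$, and put $h(X)=g(X)-m(X)$. For
$S\subseteq X\subseteq V-y$ we have $g(X+y)=h(X)+w(y)-\omega$. So
Lemma~\ref{weights} gives
\begin{equation}\label{deficit}
g(S)-h(X)<\Gamma+w(y)-\omega\le
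\min\{\kappa p+\beta(q-p)^+,\ \Gamma+\omega-\kappa\}.
\end{equation}

\emph{Step 1: a chain of sets.}
Put $T_0=S$. Given $T_{s-1}$, consider the sets $X$ with
$T_{s-1}\subseteq X\subseteq V-y$ and $h(X)<h(T_{s-1})$. If there are any, let $T_s$
be one with minimum $g$, and subject to that maximal. Let $T_N$ be the last set
obtained, and put $T_{N+1}=V-y$ and $L_s=T_s-T_{s-1}$.

For $0\le s\le N$ and $T_s\subsetneq X\subseteq V-y$ we have $g(X)>g(T_s)$. For
$s=0$ this is (ii). For $s\ge1$, the inequality $g(X)\le g(T_s)$ would give
$h(X)\le h(T_s)$, contrary to the choice of $T_s$. Put $D_0=m(S)$, and for
$1\le s\le N$ put
\[
D_s=h(T_{s-1})-h(T_s)>0,\qquad r_s=g(T_s)-g(T_{s-1})=m(L_s)-D_s>0 .
\]
By the choice of the chain, every $Y\subseteq L_s$ satisfies
\begin{equation}\label{layer}
g(T_{s-1}\cup Y)-g(T_{s-1})\ge\min\{m(Y),r_s\},
\end{equation}
where $r_{N+1}=\infty$. The sum $\sum_{s=0}^ND_s=g(S)-h(T_N)$ is bounded by
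\eqref{deficit}.

\emph{Step 2: the color of $y$.}
For $0\le s\le N$ define
\[
n_1(s)=\lfloor D_s/\kappa\rfloor,\qquad
n_2(s)=\lfloor(D_s-\beta)/\kappa\rfloor+1 .
\]
Then $n_2(s)\in\{n_1(s),n_1(s)+1\}$, and in both cases
$D_s\ge(\kappa-\beta)n_1(s)+\beta n_2(s)$. If $\sum_sn_1(s)\ge p$ and
$\sum_sn_2(s)\ge q$, then
\[
\sum_sD_s\ge(\kappa-\beta)p+\beta\max(p,q)=\kappa p+\beta(q-p)^+,
\]
contrary to \eqref{deficit}. So some color $i$ satisfies $\sum_sn_i(s)<p_i(y)$.

Give $y$ color $i$, and use the precoloring of $S$ in which $u$ has color $3-i$. The
spokes into $S$ are links, and there are exactly $n_i(0)$ of them. Assign the
bichromatic ones to $y$. For $1\le s\le N$, cover $n_i(s)$ of the spokes into $L_s$,
or all of them if there are fewer. This is a precoloring of $S+y$.

\emph{Step 3: the extension.}
We color $L_1,\dots,L_{N+1}$ in turn, covering no further bonds. Suppose
$T_{s-1}+y$ is precolored, and let $\rho'$ be the residual potential. By the
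minimality of $H$, it suffices to show that $\rho'(Y)>-\theta$ for each nonempty
$Y\subseteq L_s$.

Call $Y$ \emph{attached} if some bond joins it to $T_{s-1}$. Put
$\varepsilon=\delta_2$ if $Y$ is attached, and $\varepsilon=0$ otherwise. Let
$c(Y)\le m(Y)$ be the sum of the cost bounds of the spokes into $Y$. Every bond saves
at least $\delta_2$, and the fixed edge $ux$ saves at least
$\omega-\alpha=(\omega-\kappa)+\delta_2$. Hence \eqref{layer} gives
\[
\rho'(Y)\ge\min\{m(Y),r_s\}+\varepsilon-c(Y).
\]
If the minimum is $m(Y)$, we are done. Otherwise $s\le N$, and
\begin{equation}\label{stage}
\rho'(Y)\ge r_s+\varepsilon-c(L_s)=\Sigma+\varepsilon-D_s,
\end{equation}
where $\Sigma$ is the total saving of the spokes into $L_s$. If $Y$ is not attached,
we also have $\rho'(Y)\ge\rho(Y)-c(Y)$.

\emph{Case 1: some spoke into $L_s$ is uncovered.}
Then $\Sigma\ge n_i(s)\kappa+\delta_i$. If $i=2$, then $D_s<n_2(s)\kappa+\beta$, and
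\eqref{stage} gives $\rho'(Y)>\delta_2-\beta=-\theta$.

If $i=1$, then $D_s<(n_1(s)+1)\kappa$. As $\kappa=\delta_1+\delta_2+\theta$, we are
done if $\Sigma+\varepsilon\ge n_1(s)\kappa+\delta_1+\delta_2$. This holds if $Y$ is
attached, or if two spokes into $L_s$ are uncovered, or if a covered spoke into
$L_s$ is an edge. In the remaining situation, only the single uncovered spoke can
change a limit in $Y$. If it is a link or does not end in $Y$, then
$\rho'(Y)\ge\rho(Y)-\beta>-\theta$ by Lemma~\ref{gap}. If it is an edge ending in
$Y$, then $\rho'(Y)\ge\rho(Y)-(\omega-\delta_1)>-\theta$ by (iii).

\emph{Case 2: all spokes into $L_s$ are covered.}
Let $t$ of them be edges, so that $c(L_s)=t\alpha_i$. If $t=0$, then
$\rho'(Y)\ge r_s>0$. If $t\ge2$, then \eqref{stage}, \eqref{deficit} and
\eqref{num} give
\[
\rho'(Y)>2(\omega-\alpha)-(\Gamma+\omega-\kappa)\ge-\theta .
\]
Let $t=1$. If $Y$ is not attached, then $\rho'(Y)\ge\rho(Y)-\alpha>-\theta$ by
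Lemma~\ref{gap}. If $Y$ is attached and $\alpha_i=\beta$, then
$\rho'(Y)\ge r_s+\delta_2-\beta>-\theta$. Otherwise $i=1$ and $\alpha>\beta$, so
$\kappa=\alpha$. Since $n_1(s)<p\le j+1$, we have $D_s<(j+1)\alpha$. Thus
$\rho'(Y)\ge\omega-\alpha-D_s>\omega-(j+2)\alpha=-\theta$.

So $H$ has a coloring, a contradiction.
\end{proof}

\section{Sets that an edge leaves}

\begin{lemma}\label{edgegap}
If an edge leaves $S$, then $\rho(S)>\omega-\alpha$.
\end{lemma}

\begin{proof}
Among the sets that an edge leaves, choose $S$ of minimum potential, and subject to
that maximal. Let $uy$ be an edge with $u\in S$ and $y\notin S$. Suppose
$\rho(S)\le\omega-\alpha$. Every obstruction contains $y$. Therefore
\begin{equation}\label{nosave}
\text{in every precoloring of $S$, the bonds to $y$ save less than
$\omega-\alpha$ in total.}
\end{equation}
In particular, $uy$ cannot be covered, so a full reserve at $u$ is not affordable.
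Every subset of $S$ containing $u$ has potential at least $\rho(S)$. It follows that
$\rho(S)\le\gamma-\theta$.

For each $i$, an $i$-reserve at $u$ is affordable by Lemma~\ref{gap}. By
\eqref{nosave}, the resulting coloring gives $u$ color $3-i$. So $u$ can receive
either color. There are three cases.

\emph{There is a second edge $zy$ with $z\in S$.}
Adding a link $uz$ to $H[S]$ is affordable, because
$\rho(Y)-\kappa\ge\rho(Y+y)$ whenever $u,z\in Y\subseteq S$. Take a coloring with this
link. If $u$ and $z$ have different colors, the end to which the link is assigned can
cover its edge to $y$ instead. If they have the same color, then $zy$ repeats $uy$.
Both contradict \eqref{nosave}.

\emph{There is an edge $yz$ with $z\notin S$.}
Precolor $S$ so that $u$ has color 1. Then $p_1(y)=0$ in $H'$. Form $H''$ from $H'$ by
deleting $yz$ and placing 2-reserves at $y$ and $z$. A coloring of $H''$ is a coloring
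of $H'$, so it is enough to show that $H''$ is sparse. Let $Y\subseteq V-S$ be
nonempty. If $y,z\in Y$, then by \eqref{res} and \eqref{num} its potential in $H''$
is greater than
\[
-\theta-(\gamma-\theta)+\delta_1+\omega-2\beta\ge-\theta .
\]
Otherwise $uy$ or $yz$ leaves $S\cup Y$, so $\rho(S\cup Y)>\rho(S)$. Then
$\rho'(Y)>\delta_2$: use \eqref{res} if some bond joins $S$ to $Y$, and
Lemma~\ref{gap} if none does. The reserves cost $Y$ at most $\beta$, so its potential
stays above $-\theta$.

\emph{The only edge at $y$ is $uy$.}
Lemma~\ref{choice} applies with $g=\rho$, since (ii) follows from the choice of $S$
and (iii) is vacuous. It gives a set of potential at most
$\rho(S)-\Gamma\le-\theta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{net} when $(j,k)$ is not small]
Here $\omega\ge2\gamma$. Suppose $H$ has an edge. Delete it and place a full reserve
at each end. Sets containing both ends do not lose potential. Sets containing one end
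lose at most $\gamma$, and they had potential greater than $\omega-\alpha\ge\gamma$ by
Lemma~\ref{edgegap}. So the new network is sparse, and its coloring is a coloring of
$H$. Thus $H$ has no edges. By Lemma~\ref{positive}, we can give every vertex color
2, a contradiction.
\end{proof}

\section{The pairs $(1,3)$, $(2,2)$ and $(2,3)$}

Now let $(j,k)$ be small. We write $\tr{b,c,d}$ for the number that equals $b$, $c$,
$d$ for the pairs $(1,3)$, $(2,2)$, $(2,3)$, respectively. Potentials are integers,
so Lemma~\ref{edgegap} says that
\begin{equation}\label{eight}
\rho(S)\ge\tr{8,8,18}\quad\text{whenever an edge leaves $S$.}
\end{equation}

\begin{lemma}\label{two}
If $v$ is incident with an edge, then $p_2(v)\ge2$.
\end{lemma}

\begin{proof}
Let $vx$ be an edge. By Lemma~\ref{positive}, we may suppose that $p_2(v)=1$.

If $j=2$, delete $vx$, and place a full reserve at $v$ and a 1-reserve at $x$. The
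result is sparse, by \eqref{eight} and $\gamma+\alpha\le\omega$. In its coloring $v$
has color 1, so the edge can be restored.

Let $(j,k)=(1,3)$. Then $w(v)=5p_1(v)\ge8$, so $p_1(v)=2$ and $w(v)=10$. Precolor $v$
with color 1 and cover $vx$. An obstruction $X$ has $\rho(X)+\sav(X)\le7$. By
\eqref{eight} it contains $x$, so $\sav(X)\ge7$ and $\rho(X)\le0$. By Lemma~\ref{gap},
$X=V$. Since $\sav(V)\le9$ and each other bond at $v$ saves 2, there are at most two
bonds at $v$.

Delete $v$ and place a 1-reserve at each vertex joined to $v$ by an edge. This costs
at most 10, so the result is sparse by \eqref{eight}. Color it, give $v$ color 1, and
assign its bichromatic links to $v$. This fails only if $v$ has load 2. In that case
every edge at $v$ goes to color 1 and every link at $v$ goes to color 2. Then $v$ can
take color 2 without adding any load.
\end{proof}

\begin{lemma}\label{path}
If two edges $vx,vy$ with $v\in S$ leave $S$, then $\rho(S)>\tr{18,14,36}$.
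\end{lemma}

\begin{proof}
Among the sets that contain $v$ and avoid $x$ and $y$, choose $S$ of minimum potential
$\sigma$, and subject to that maximal. Suppose $\sigma\le\tr{18,14,36}$. Every change
at $v$ that costs less than $\sigma+\theta$ is affordable.

For a precoloring of $S$, let $s_x$ and $s_y$ be the total savings of the bonds to $x$
and to $y$. An obstruction contains $x$ or $y$. If it contains just one of them, then
\eqref{eight} applies to it. So \eqref{obs} gives
\begin{equation}\label{xy}
\sigma>\min\bigl\{s_x+s_y,\ \tr{10,9,24}+\min(s_x,s_y)\bigr\}.
\end{equation}

Setting $p_1(v)=0$ and placing two 2-reserves at $v$ costs at most $\tr{16,15,38}$. If
this is affordable, we can cover both edges with $s_x,s_y\ge\tr{9,7,18}$, contrary to
\eqref{xy}. Hence $\sigma\le\tr{13,13,31}$. Now \eqref{xy} shows that
\begin{equation}\label{notboth}
\text{no precoloring of $S$ has }s_x,s_y\ge\omega-\alpha=\tr{7,7,17}.
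\end{equation}
In particular, no precoloring covers both edges. So two full reserves at $v$ are not
affordable, and
\[
\tr{8,8,18}\le\sigma\le2\gamma-\theta=\tr{13,10,21}.
\]
Also, if we color $H[S]$ after placing a full reserve and an $i$-reserve at $v$, then
$v$ must receive color $3-i$, and $vx$ can be covered.

\emph{Case 1: $j=2$ or $\sigma\ge11$.}
Here $\gamma+\alpha=\tr{13,9,22}<\sigma+\theta$. So there are two precolorings that
cover $vx$ and give $v$ different colors.

Suppose there is a second edge $zy$ with $z\in S$. Then
$\rho(S+y)\le\sigma-\kappa\le\tr{8,6,13}$. By \eqref{eight}, $(j,k)=(1,3)$ and
$\sigma=13$. Place a full reserve and a 2-reserve at $v$, and a 2-reserve at $z$. Sets
containing $v$ lose at most 14, and other sets lose at most 3. So this is affordable,
using Lemma~\ref{gap}. The vertex $v$ receives color 1 and can cover $vx$. If $z$
receives color 2, it can cover $zy$; otherwise $zy$ repeats $vy$. Both contradict
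\eqref{notboth}.

Thus $vy$ is the only edge from $S$ to $y$. Apply Lemma~\ref{choice} with $u=v$ and
$g(X)=\rho(X)+\tr{7,6,17}[x\in X]$. Condition (ii) follows from the choice of $S$ if
$x\notin X$, and from \eqref{eight} if $x\in X$. Condition (iii) follows from
Lemma~\ref{edgegap}. We obtain $X\supseteq S$ with
\[
g(X+y)\le\sigma-\Gamma\le\tr{4,4,7}.
\]
If $x\notin X$, this contradicts \eqref{eight}. If $x\in X$, then
$g(X+y)>\omega-\kappa-\theta=\tr{4,4,10}$, again a contradiction.

\emph{Case 2: $(j,k)=(1,3)$ and $\sigma\le10$.}
A full reserve at $v$ is affordable and lets us cover $vx$. Then either $s_x\ge9$, or
$s_x\ge7$ and $s_y\ge2$. By \eqref{xy}, $\sigma=10$. So a full reserve together with a
2-reserve at $v$ is affordable. This gives a precoloring in which $v$ has color 1 and
$vx$ is covered. In $H'$ we have $p_1(y)=0$, and
\[
\rho'(X-S)\ge\rho(X)-10+7[x\in X]+2[y\in X]\qquad(X\supseteq S).
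\]
Call $X$ \emph{tight} if $S+y\subseteq X\subseteq V-x$ and $\rho(X)=8$. By the choice of
$S$, \eqref{eight} and Lemma~\ref{gap}, every $X\supsetneq S$ satisfies
\begin{equation}\label{three}
\rho'(X-S)\ge
\begin{cases}
-3&\text{if }X=V,\\
0&\text{if $X$ is tight},\\
1&\text{otherwise.}
\end{cases}
\end{equation}

We claim that there is a bond $yz$ such that $z\notin S$ and $z$ lies in every tight
set. Some bond joins $y$ to $V-S-y$, since otherwise
$\rho'(V-S)=\rho'(\{y\})+\rho'(V-S-y)\ge0$ and $H'$ would be sparse. This proves the
claim if there is no tight set.

If tight sets exist, they are closed under intersection, by \eqref{eight} and the
inequality $\rho(A\cap B)+\rho(A\cup B)\le\rho(A)+\rho(B)$. Let $T$ be the least one,
and suppose that no bond joins $y$ to $T-S-y$. Then
\[
\rho(S+y)-\rho(S)=\rho(T)-\rho(T-y)\le8-10,
\]
so $\rho(S+y)=8$ by \eqref{eight}. Hence the bonds from $y$ to $S$ have total weight
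$w(y)+2\le21$. They consist of $vy$ and some links, so $w(y)$ is divisible by 5. But
$w(y)=5p_1(y)+3(p_2(y)-1)$ in $H$, where $p_2(y)\in\{2,3,4\}$ by Lemma~\ref{two}. This
contradiction proves the claim.

Delete $yz$ from $H'$ and place a 2-reserve at $y$. If $yz$ is an edge, also place a
2-reserve at $z$. Sets containing both $y$ and $z$ gain at least 2. Every other
nonempty set had potential at least 1 by \eqref{three}, and loses at most 3. So the new
network is sparse. In its coloring $y$ has color 2, so $yz$ can be restored. This
colors $H'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{net} when $(j,k)$ is small]
Giving every vertex color 2 fails, so some vertex $v$ is incident with at least
$p_2(v)$ edges. By Lemmas~\ref{positive} and~\ref{two}, $p_2(v)\ge2$. Lemma~\ref{path}
gives $w(v)>\tr{18,14,36}$. All limits other than $(j+1,k+1)$ have weight at most
$\tr{16,13,35}$. So $v$ has limits $(j+1,k+1)$ and at least $k+1$ edges.

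Precolor $v$ with color 2 and cover $k$ of its edges. Each of these saves
$\tr{9,7,18}$. An obstruction $X$ satisfies
\[
\rho(X)+\sav(X)\le a-\theta=\tr{16,14,35}.
\]
By Lemma~\ref{path}, at most one edge at $v$ leaves $X$. If one does, then by
\eqref{eight} the left side is at least
$\tr{8,8,18}+(k-1)\tr{9,7,18}=\tr{26,15,54}$, which is too large. So none does, and
\[
\tr{27,14,54}\le\sav(X)<a=\tr{19,16,42}.
\]
Thus $(j,k)=(2,2)$. Moreover $\rho(X)\le0$, so $X=V$. Each uncovered bond at $v$ saves
1, and $\sav(V)\le15$. So $v$ has exactly three edges and no links.

Delete $v$ and place a 2-reserve at each of its three neighbors. This costs at most 9,
so the result is sparse by \eqref{eight}. Color it. Give $v$ color 1 if all three
neighbors have color 2, and color 2 otherwise. This colors $H$, the final
contradiction.
\end{proof}

\section{Sharpness}\label{constr}

We prove Theorem~\ref{sharp}. In Cases A and C the resulting upper bounds on $M(j,k)$
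are due to \cite{BK14} and \cite{HS}, and our gadgets follow the same ideas. We give
all three constructions for completeness. In this section
$\rho(X)=a|X|-\omega e(X)$.

A \emph{thread} between two vertices is a path of length two with a new middle vertex.
A \emph{fan} $F(u,z)$ consists of a new \emph{center}, joined to $u$ by an edge and to
$z$ by $j+1$ threads. A \emph{fan at $u$} is a copy of $F(u,u)$. Its new vertices form
a star $K_{1,j+1}$ in the neighborhood of $u$. So they include a vertex of color 2, and
in Case C a vertex of each color.

Adding the middle vertex of a thread to a set lowers its potential by at most $\kappa$.
Adding any of the new vertices of $F(u,z)$ lowers it by at most
\[
\lambda=\omega+(j+1)\kappa-a=(j+2)\kappa-\omega
\]
in total. Here $\lambda=\theta$ in Cases A and B, and $\lambda=2j+2$ in Case C. Since
$\lambda\le\omega<a$, a thread or fan does not lower the potential unless all its
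attachment vertices are in the set.

Each construction starts with vertices $z_0,\dots,z_n$. We show that
$\rho(X)\ge-\theta$ for all $X$, and that $\rho(X)\ge0$ unless $X$ contains every $z_i$.

\paragraph{Case A.}
A \emph{pendant at $u$} is a new neighbor of $u$ with $k+1$ fans at it. This neighbor
must have color 1. A pendant lowers the potential by at most
$\omega-a+(k+1)\lambda=\kappa$, and does not lower it if $u\notin X$.

Give each $z_i$ exactly $k$ fans and $j$ pendants, and join consecutive $z_i$ by
threads. The middle vertex of such a thread must differ in color from both ends, so all
$z_i$ have the same color. Add one more fan at $z_0$ and one more pendant at $z_n$. Now
$z_0$ must have color 1 and $z_n$ color 2, so there is no coloring.

We have $a-k\lambda-j\kappa=\kappa$. So each maximal run of consecutive $z_i$ in $X$,
with its gadgets, contributes at least $\kappa$, less $\theta$ if it contains $z_0$, and
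less $\kappa$ if it contains $z_n$. As $\theta\le\kappa$, both bounds follow.

\paragraph{Case B.}
Put $j+1$ \emph{primary} fans at each $z_i$. To the center $x$ of each, attach a fan
$F(x,x)$ if $i=0$, and a fan $F(x,z_{i-1})$ if $i\ge1$.

We show by induction on $i$ that $z_i$ has color 2 and has $k$ neighbors of color 2 in
its primary fans. Each such center $x$ has a neighbor of color 2 in the fan attached to
it. This is clear for $i=0$. For $i\ge1$, the middle vertices of $F(x,z_{i-1})$ have
color 1 by induction, so its center has color 2. As $k=j+1$, the star of a primary fan
cannot be monochromatic. So $z_i$ has $j+1$ neighbors of each color, which proves the
statement. After we add one more fan at $z_n$, there is no coloring.

Consider the block formed by $z_i$, its primary fans, and the fans attached to their
centers. If $z_i\in X$, the block contributes at least $a-2(j+1)\lambda=0$. It
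contributes at least $\lambda$ if, in addition, $i\ge1$ and $z_{i-1}\notin X$. If
$z_i\notin X$, its contribution is nonnegative because $a\ge\lambda$. The last fan
lowers the potential by at most $\lambda=\theta$, and only if $z_n\in X$. Both bounds
follow.

\paragraph{Case C.}
Put $j$ fans at each $z_i$, join consecutive $z_i$ by threads, and add $F(z_0,z_n)$.
Every neighbor of $z_i$ outside its own $j$ fans must differ from it in color. So all
$z_i$ have one color, and the whole star of $F(z_0,z_n)$ has the other. Hence there is
no coloring.

Since $a-j\lambda=\kappa$, each maximal run of consecutive $z_i$ in $X$ contributes at
least $\kappa$. The last fan lowers the potential by at most $\lambda\le2\kappa$, and
only if $z_0,z_n\in X$. So $\rho(X)\ge0$ unless $X$ contains every $z_i$, and then
$\rho(X)\ge\kappa-\lambda=-\theta$. \qed

\end{document}
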